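\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{A construction of Ulam sequences with a prescribed hidden frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  An Ulam sequence starts from a finite seed, and each later term is the next
  integer that is a sum of two distinct earlier terms in exactly one way.
  Experiments suggest that many such sequences carry a hidden irrational
  frequency. We show that every irrational number that can be compared with
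  rationals in polynomial time occurs as such a frequency. This includes all
  real algebraic irrationals, $e$ and $\pi$. We also show that an Ulam sequence
  need not have a natural density, and that no algorithm decides from the seed
  whether its differences are eventually periodic.
\end{abstract}

\section{Informal overview of the construction}

We explain the idea first, and postpone definitions and proofs to
Sections~\ref{sec:construction} and~\ref{sec:results}.

Start with a finite set of at least two positive integers, called the
\emph{seed}. Repeatedly append the least integer that exceeds all terms so far
and is a sum of two distinct terms in exactly one way. We call the result an
\emph{Ulam sequence}. Ulam's own seed was $\{1,2\}$, which gives
\[
  1,\ 2,\ 3,\ 4,\ 6,\ 8,\ 11,\ 13,\ 16,\ 18,\ 26,\ 28,\ \dots
\]
These numbers look erratic. Yet Steinerberger \cite{St} found that all but four
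of the first ten million terms $a$ satisfy $\cos(2.5714474995\,a)<0$. When the
integers are wound around a circle at the right speed, the sequence appears to
stay on one side. That speed is its \emph{hidden frequency}.

We ask which frequencies Ulam's rule can produce as the seed varies. Our answer
is that it produces all those that are efficiently computable. For instance,
there is an Ulam sequence in which all but finitely many terms $a$ satisfy
\[
  \cos a<0 .
\]

Mark a short arc on each side of the origin of the circle, and let $P$ and $Q$
be the sets of positive integers that land in these arcs. The two sets nearly
generate themselves. Whether an integer lands in one of the arcs can be read off
from two earlier integers. To tell in which one, it suffices to test whether it
is a sum of two members of $P$, or else whether it is a sum of two members of
$Q$. Which of the two tests is reliable changes only rarely, at the denominators
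of a continued fraction. These denominators can in turn be computed with tests of
the same kind, because adding a power of two can copy the memory of a computer
from one stretch of integers to the next.

We thus obtain finitely many sets that generate one another by addition. We
store them, together with some auxiliary sets, in different residue classes of a
single sequence. Finitely many extra terms carry information from one class to
another. Finitely many more give every large integer in an unused class at least
two representations, so that the unused classes stay empty.

The resulting seeds are very large. Our results do not settle any question about
the particular seed $\{1,2\}$.

\section{Background and related work}

Ulam introduced his sequence in 1964 \cite{Ul}. An increasing sequence is called
\emph{regular} if its differences are eventually periodic. Regular Ulam
sequences were found by Queneau \cite{Qu} and studied in \cite{Fi,SS,CF}. For
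the seed $\{1,2\}$, it is not known whether the sequence is regular or whether
it has a natural density, and subexponential growth was proved only recently
\cite{Kr}. The hidden frequency was discovered numerically in \cite{St} and
investigated further by Gibbs \cite{Gi} and Ross \cite{Ro}. Gibbs observed that
the terms concentrate on the middle third of the circle. General finite seeds,
also in higher dimension, are considered in \cite{KS}. For a variant of the
rule, Kuca \cite{Ku} gave numerical evidence that the density can oscillate.

The closest results are two recent preprints. They announce irregular sequences
with bounded differences \cite{Z1}, and a sequence with a quadratic irrational
frequency and finitely many outliers \cite{Z2}. We know them only by their
titles, as cited in \cite{Su}. We do not use them, and we claim no priority for
irregularity or for the existence of a quadratic frequency. To our knowledge, it
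was not known that the frequency can be prescribed, that it can be
transcendental or of degree greater than two, that the density can fail to
exist, or that regularity is undecidable.

Two of our tools have precedents in formal language theory. Je\.z \cite{Je}
generated the powers of four by equations involving sumsets, and Je\.z and
Okhotin \cite{JO} used such equations to simulate computations. Okhotin and
Rondogiannis \cite{OR} stored several unknown sets in the residue classes of one
set. In those works the equation is chosen freely. Here the rule is fixed, and
only the seed may vary. The failure of a set defined by an irrational rotation
to reproduce itself exactly by addition was studied, for sum-free sets, by
Calkin and Erd\H{o}s \cite{CE}.

\section{The construction in detail}\label{sec:construction}

\subsection{Notation}

Let $\N=\{1,2,\dots\}$. For $X,Y\subseteq\N$, put
\[
  r_{X,Y}(t)=\#\{(x,y)\in X\times Y : x+y=t\}.
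\]
A subset of $\N$ has \emph{bounded gaps} if, for some $g$, it meets every
interval of $g$ consecutive positive integers. The distance from $\theta$ to the
nearest integer is $\|\theta\|$.

An infinite set $A\subseteq\N$ is an Ulam sequence precisely when, for all large
$n$,
\begin{equation}\label{eq:ulam}
  n\in A \iff \#\{(a,b)\in A^2 : a<b,\ a+b=n\}=1 .
\end{equation}
Any sufficiently long initial segment of $A$ is then a seed.

\subsection{Additive systems}

\begin{definition}
  Let $\delta_1,\dots,\delta_\ell$ be distinct positive integers. A finite family
  $(X_v)$ of subsets of $\N$ is an \emph{additive system} with \emph{delays}
  $\delta_1,\dots,\delta_\ell$ and \emph{rule} $F$ if, for all large $t$,
  \[
    \bigl(\one_{X_v}(t)\bigr)_v
    =F\Bigl(\bigl(\one_{X_v}(t-\delta_j)\bigr)_{v,j},\
      \bigl(\min\{2,r_{X_u,X_v}(t)\}\bigr)_{u,v}\Bigr).
  \]
\end{definition}

A rule is a map between two finite sets, and the same rule can be used with
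different delays. When $1$ is a delay, some members can record the state of a
finite automaton. We therefore describe rules by automata. At time $t$, the
automaton reads the arguments of $F$, updates its state, and decides which
members contain $t$. Several systems can be run side by side, and the sumset of
two members can be adjoined as a new member.

The next lemma shows that an additive system can mark efficiently computable
positions. It matters later that the parameter $q$ enters only as a delay.

\begin{lemma}\label{lem:compute}
  For each $q\geq2$, let $C_q\subseteq\N$ be a set in which each element is at
  least twice the preceding one. Suppose that one algorithm, given $q$ and $k$,
  lists $C_q\cap[1,2^k]$ in time polynomial in $k+\log q$. Then $C_q$ is a
  member of an additive system with delays $1$ and $q$ whose rule does not
  depend on $q$.
\end{lemma}

\begin{proof}
  \emph{Step 1: markers.}
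  For $1\leq c\leq120$, let $T_c=\{c2^k:k\geq0\}$. For $t>c$, we have $t\in T_c$
  if and only if $r_{T_c,T_c}(t)=1$, so $T_c$ can be made a member. By counting
  its elements modulo $6$, the automaton also produces
  \[
    T_{c,\rho}=\{c2^k : k\geq0,\ k\equiv\rho \bmod 6\}.
  \]
  Hence, for each $c<120$ and each $\rho$, it can tell whether $t$ lies between
  $c2^k$ and $(c+1)2^k$ for some $k\equiv\rho$. We also include
  $D=\{2^i-1:i\geq1\}$, using the fact that $t\geq3$ lies in $D$ if and only if
  $r_{D,D}(t-1)=1$.

  \emph{Step 2: a grid.}
  Put $I_k=[5\cdot2^k,6\cdot2^k]$ and $W_k=2^{\lfloor k/3\rfloor}$. Let $G_k$ be
  the set of multiples of $W_k$ in $I_k$, and let $G^\rho$ be the union of the
  $G_k$ with $k\equiv\rho\bmod6$. For such a $k$,
  \[
    (G^\rho+G^\rho)\cap I_{k+1}=G_k+G_k=W_k\Z\cap I_{k+1}.
  \]
  Indeed, a sum involving an index greater than $k$ exceeds $320\cdot2^k$. Any
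  other sum involving an index less than $k$ is smaller than $7\cdot2^k$. The
  automaton obtains $G_{k+1}$ by keeping all the displayed points if
  $3\nmid k+1$, and every second one, starting with the first, if $3\mid k+1$.
  So the six sets $G^\rho$ can be made members.

  \emph{Step 3: a Turing machine.}
  Fix $\rho$, and consider only sufficiently large $k\equiv\rho\bmod6$. Write
  $W=W_k$ and $H=2^k/(4W)$. For $0\leq j<H$, call
  \[
    \bigl[\,5\cdot2^k+4Wj,\ 5\cdot2^k+4W(j+1)\,\bigr)
  \]
  \emph{row} $j$, and call its first $W$ integers its \emph{cells}, numbered
  from $0$. By counting grid points modulo $8$, the automaton knows where the
  rows begin, the parity of the current row, and whether $t$ is a cell.

  The automaton writes a symbol from a finite alphabet in each cell. For each
  parity $e$ and symbol $s$, a member $Z_{e,s}$ consists of the cells that carry
  $s$ and lie in rows of parity $e$, for all the indices $k$ considered. Suppose
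  that $t$ lies in row $j\geq1$ of $I_k$, and let $e$ be the parity of $j-1$. We
  claim that
  \begin{equation}\label{eq:echo}
    t-1\in Z_{e,s}+D \iff t-4W\in Z_{e,s}.
  \end{equation}
  The right side implies the left because $4W$ is a power of two. Conversely,
  let $t=z+2^i$ with $z\in Z_{e,s}$. If $z$ came from an index less than $k$,
  then $4\cdot2^k<t-z<6\cdot2^k$, which is impossible for a power of two. So $z$
  is a cell of $I_k$. If $2^i\leq2W$, then $t$ lies in the row of $z$. If
  $2^i\geq8W$, then $t$ lies in a row of the same parity as that of $z$. Both
  contradict the choice of $e$. Hence $2^i=4W$, proving \eqref{eq:echo}.

  By \eqref{eq:echo}, the automaton receives the preceding row one step ahead of
  its writing position. When it writes cell $c$, it therefore knows the symbols
  in cells $c-1,c,c+1$ of the preceding row, and which of these cells exist. It
  can thus perform one step per row of any fixed Turing machine on a tape of
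  length $W$. In row $0$ it writes a blank tape with the head in cell $0$ and a
  mark in cell $q$. It recognizes that cell by the test $t-q\in T_5$.

  \emph{Step 4: marking a cell.}
  Call an integer \emph{admissible} for $k$ if it has the form
  \[
    y=5\cdot2^k+4Wj+c,\qquad H/2\leq j<H,\quad 0\leq c<W.
  \]
  Suppose that an algorithm, given $q$ and $k$, returns either one admissible
  integer or nothing, in time polynomial in $k+\log q$. We show that its outputs
  for large $k\equiv\rho$ form a member.

  The Turing machine first measures $q$ and $W$ in binary. It recovers $k$ from
  $W$ and $\rho$, and runs the algorithm. If there is an output, it writes $j-1$
  in binary at the left end of the tape, flags cell $c$, and stops. For fixed
  $q$ and large $k$, this fits on the tape and takes $Wk^{O(1)}$ steps. That is
  less than $H/2-2$, since $H\geq W^2/4$.

  On a separate layer, the automaton keeps the row number in binary, least
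  significant digit first. One pass suffices to increment this number and to
  compare it with the number written by the machine. When the machine has
  stopped and the two numbers agree, the automaton outputs the flagged cell of
  the next row. This cell is $y$.

  \emph{Step 5: marking an arbitrary integer.}
  The windows $[h2^k,(h+1)2^k)$ with $60\leq h<120$ and $k\geq0$ partition the
  integers from $60$ on. Each contains at most one element of $C_q$. Fix $h$ and
  $\rho$, and suppose that the window of a large $k\equiv\rho$ contains
  $n\in C_q$. Then
  \[
    n-(h-28)2^k=25\cdot2^k+4Wj+c,\qquad 3H\leq j<4H,\quad 0\leq c<4W.
  \]
  Splitting each of $j$ and $c$ into five nearly equal parts writes this number
  as a sum $y_1+\dots+y_5$ of admissible integers. If the window contains no
  element of $C_q$, we return nothing. Step~4 gives five members
  $Y_1,\dots,Y_5$, and we adjoin
  \[
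    S=Y_1+\dots+Y_5+T_{h-28,\rho}
  \]
  together with its partial sums.

  Consider an element of $S$ in the window of a large $k\equiv\rho$. None of its
  six summands has index greater than $k$, since that summand would be at least
  $320\cdot2^k$. If one of the first five had index less than $k$, the sum would
  be less than $(h-3)2^k$. If the last one did, the sum would be less than
  $32\cdot2^k$. So all six have index $k$, and $S$ agrees with $C_q$ on this
  window.

  Running these systems side by side for all $h$ and $\rho$ determines whether
  $t\in C_q$, for all large $t$. The threshold depends on $q$, but the rule does
  not.
\end{proof}

\subsection{Coding a rotation}

Let $\alpha$ be irrational, and let $x(t)\in(-\frac12,\frac12)$ be congruent to
$t\alpha$ modulo $1$. Choose $p,m\in\N$ with $0<x(p)<\frac14$ and
$-\frac14<x(m)<0$, and put
\begin{equation}\label{eq:PQ}
  P=\{t\in\N:0<x(t)<x(p)\},\qquad Q=\{t\in\N:x(m)<x(t)<0\}.
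\end{equation}
Let $b_0=1,b_1,b_2,\dots$ be the denominators of the convergents of $\alpha$. We
use three classical facts, valid for $i\geq1$ \cite{Kh}: the sign of $x(b_i)$ is
$(-1)^i$; we have $|x(t)|\geq|x(b_i)|$ for $1\leq t<b_{i+1}$; and
$b_{i+2}\geq2b_i$.

\begin{lemma}\label{lem:rotation}
  Let $t>p+m$ and $b_i<t\leq b_{i+1}$, where $i\geq1$.
  \begin{enumerate}
  \item We have $t\in P\cup Q$ if and only if $t-m\in P$ or $t-p\in Q$.
  \item Let $t\in P\cup Q$. If $i$ is even, then $t\in P$ if and only if
    $t\in P+P$. If $i$ is odd, then $t\in Q$ if and only if $t\in Q+Q$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The conditions $t-m\in P$ and $t-p\in Q$ say respectively that $x(t)$ lies in
  \[
    \bigl(x(m),\,x(m)+x(p)\bigr)\quad\text{and}\quad\bigl(x(m)+x(p),\,x(p)\bigr).
  \]
  These intervals fill $(x(m),x(p))$ except for the point $x(m+p)$, which
  differs from $x(t)$. This proves the first statement.

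  Let $i$ be even. If $t\in P+P$, then $x(t)>0$, so $t\in P$. Conversely, let
  $t\in P$. Since $x(b_{i+1})<0$, we have $t<b_{i+1}$, and hence
  $0<x(b_i)<x(t)$. Both $b_i$ and $t-b_i$ then lie in $P$. The odd case is
  symmetric.
\end{proof}

We say that an irrational $\beta$ has a \emph{polynomial-time cut} if one can
decide whether $a/b<\beta$ in time polynomial in the binary length of $a$ and
$b$. For algebraic $\beta$, this is done by evaluating the minimal polynomial
within an isolating interval. The numbers $e$, $\pi$ and $1/(2\pi)$ also
qualify, because their digits are computable in polynomial time and their
irrationality exponents are finite (see \cite{Ma} for $\pi$).

\begin{proposition}\label{prop:rotation}
  Let $\beta$ have a polynomial-time cut. There is a rule $F_\beta$ with the
  following property. For every $q\geq2$ and every choice of $p,m>q$ as above
  for $\alpha=q\beta$, the set $P$ is a member of an additive system with rule
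  $F_\beta$ and delays $1,q,p,m$.
\end{proposition}

\begin{proof}
  There are $O(k)$ denominators $b_i\leq2^k$. Each is found from the preceding
  ones by binary search among the intermediate fractions, using comparisons of
  $\beta$ with rationals of length $O(k+\log q)$. So Lemma~\ref{lem:compute}
  applies to $\{b_1,b_3,\dots\}$ and to $\{b_2,b_4,\dots\}$. By remembering
  which of these sets it met last before $t$, the automaton knows the parity of
  the index $i$ with $b_i<t\leq b_{i+1}$. Lemma~\ref{lem:rotation} then
  determines whether $t\in P$ and whether $t\in Q$.
\end{proof}

\subsection{Circuits}

Ulam's rule only tests whether a count equals $1$. We now rewrite additive
systems in that form.

\begin{definition}
  A \emph{circuit} is a finite ordered set of \emph{gates} $v$, each carrying a
  set $Y_v\subseteq\N$, together with a finite set of \emph{wires} $(u,v,d)$.
  Here $u\neq v$ are gates and $d\geq0$ is an integer, the delay of the wire. We
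  require the following.
  \begin{itemize}
  \item Each gate is either a \emph{sum gate} or an \emph{ordinary gate}, and
    the sum gates come first. A wire of delay $0$ leads from an earlier gate to
    a later ordinary gate.
  \item Each sum gate $v$ has two distinct ordinary gates $v',v''$ as its
    \emph{summands}. A summand belongs to only one sum gate and has no outgoing
    wires.
  \item For all large $t$ and every gate $v$,
    \begin{equation}\label{eq:gate}
      t\in Y_v\iff
      \#\{\text{wires }(u,v,d):t-d\in Y_u\}+r_{Y_{v'},Y_{v''}}(t)=1,
    \end{equation}
    where the last term is omitted if $v$ is ordinary.
  \item There are three ordinary gates, none a summand, whose sets have bounded
    gaps.
  \end{itemize}
\end{definition}

We will want the set of every gate to correspond to a short arc of the circle.
The cover in the next lemma serves this purpose.

\begin{lemma}\label{lem:circuit}
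  Let $P$ be a member with bounded gaps of an additive system. Let
  $J_1,\dots,J_N$ cover $\N$, where $J_i$ differs from $P+d_i$ by a finite set
  and $d_i\geq1$. Let $E(i,j)$ be sets of indices such that
  \[
    J_i+J_j\subseteq J_{i,j}:=\bigcup_{l\in E(i,j)}J_l .
  \]
  Then there is a circuit with the following properties.
  \begin{enumerate}
  \item For each member $X$ and each $i$, an ordinary gate carries the
    \emph{piece} $X^i=(X\cap J_i)\setminus\bigcup_{l<i}J_l$.
  \item Each ordinary gate has an \emph{index} $i$ and carries a subset of
    $J_i$. A sum gate whose summands have indices $i,j$ carries a subset of
    $J_{i,j}$.
  \item The gates, with their order, indices and summands, depend only on the
    rule, on $N$ and on the sets $E(i,j)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We list six types of gates, in order. Each gate of the first five types comes
  with two duplicates, which carry the same set and have the same incoming
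  wires. A \emph{double wire} from a gate means one wire from each of its
  duplicates. It contributes $0$ or $2$ to \eqref{eq:gate}. Delays are $0$
  unless stated otherwise.

  (a) For each pair of pieces $X^i,\widetilde X^j$, write $r$ for their
  representation function. Take a sum gate without incoming wires, carrying
  $\{t:r(t)=1\}$. For each $l\in E(i,j)$, take another sum gate, carrying
  $\{t:\one_{J_l}(t)+r(t)=1\}$. It has a wire of delay $d_l$ from each piece of
  $P$. Since these pieces partition $P$, the wires contribute $\one_{J_l}(t)$
  for large $t$.

  (b) For each $i$, take a gate carrying $J_i$, with a wire of delay $d_i$ from
  each piece of $P$.

  A \emph{test} is a pair $(u,d)$, where either $u$ is a gate of type (a) or (b)
  and $d=0$, or $u$ is the gate of a piece and $d$ is a delay of the system. It
  \emph{succeeds} at $t$ if $t-d\in Y_u$. The outcomes of the tests determine
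  $\min\{2,r(t)\}$ for every pair of pieces. Indeed, the first gate in (a)
  detects $r(t)=1$. If $t\notin J_{i,j}$, then $r(t)=0$. If $t\in J_l$ with
  $l\in E(i,j)$, the gate for $l$ detects $r(t)=0$. Summing over pieces, we see
  that the outcomes determine all arguments of the rule. For large $t$, they
  therefore determine which pieces contain $t$.

  (c) For each $i$ and each test $(u,d)$, take a gate carrying the set of
  $t\in J_i$ at which the test fails. It has a wire from $J_i$ and a double wire
  of delay $d$ from $u$.

  (d) For each $i$ and each list $\omega$ of outcomes of all tests, take a gate
  carrying the set of $t\in J_i$ with outcomes $\omega$. It has a wire from
  $J_i$. For each test $(u,d)$ that fails in $\omega$, it has a double wire of
  delay $d$ from $u$. For each test that succeeds in $\omega$, it has a double
  wire from the corresponding gate of type (c) with the same $i$.

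  (e) Take a gate for each piece $X^i$. Up to a finite set, $X^i$ is a disjoint
  union of sets of type (d) with the same $i$. The gate has one wire from each
  of them.

  (f) Give every sum gate, duplicates included, its own two summands. Each
  carries the appropriate piece and has one wire from the gate of that piece.

  Equation~\eqref{eq:gate} holds in each case, and the three properties follow
  from the list. The gate $J_1$ and its duplicates have bounded gaps.
\end{proof}

\subsection{Validity of the sequence}

We now merge the sets of a circuit into one Ulam sequence.

\begin{proposition}\label{prop:ulam}
  Consider a circuit and, for each ordinary gate $v$, a set $B_v\subseteq\N$
  with bounded gaps. There are an integer $q$, distinct integers
  $0<\sigma_v<q$, and a finite set $O\subseteq\N$ such that
  \begin{equation}\label{eq:A}
    A=O\cup\bigcup_v\,(qY_v-\sigma_v)
  \end{equation}
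  is an Ulam sequence. Here $\sigma_v\in B_v$ for ordinary gates, and
  $\sigma_v=\sigma_{v'}+\sigma_{v''}$ for sum gates. The numbers $q$ and
  $\sigma_v$ depend only on the sets $B_v$ and on the gates, with their order
  and summands.
\end{proposition}

\begin{proof}
  \emph{The offsets.}
  Let $L$ be large. Go through the ordinary gates from last to first. Each time,
  let $\sigma_v$ be the least element of $B_v$ that exceeds $L$ and all previous
  choices, and that creates no nontrivial integer relation
  $\sum c_u\sigma_u=0$ with $\sum|c_u|\leq12$. The number of values excluded by
  relations is bounded independently of $L$. For large $L$, all choices thus lie
  between $L$ and $2L$. The offsets of sum gates then lie between $2L$ and $4L$.
  In particular, $\sigma_u>\sigma_v$ for every wire $(u,v,0)$. Put $q=24L$.

  Assign distinct basis vectors $e_v$ to the ordinary gates, and put
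  $e_v=e_{v'}+e_{v''}$ for sum gates. A signed sum of at most six offsets has
  absolute value less than $q$. If it vanishes modulo $q$, it vanishes in $\Z$,
  and so does the same signed sum of the vectors $e_v$. Thus the offsets are
  distinct, and modulo $q$ we have:
  \begin{enumerate}
  \item[(i)] $\sigma_u+\sigma_w\equiv\sigma_v$ only if $v$ is a sum gate with
    summands $u$ and $w$;
  \item[(ii)] the residue of $\sigma_u+\sigma_w$ determines the unordered pair
    $\{u,w\}$.
  \end{enumerate}
  For (ii), note that the coordinate sum of $e_u+e_w$ gives the number of sum
  gates in the pair, and that distinct sum gates have disjoint supports.

  \emph{The finite part.}
  Define the \emph{class} of $n$ to be $-n\bmod q$. Let $R$ be the set of
  residues of the offsets, and let $Z$ be the complement of $R\cup(R-R)$ in
  $\Z/q\Z$. Let $\kappa_1,\kappa_2,\kappa_3$ be the three gates in the last
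  requirement on a circuit. Choose $g$ so that each of their sets contains at
  least two of any $g$ consecutive positive integers. Let $O$ consist of
  \begin{itemize}
  \item the number $qd+\sigma_u-\sigma_v$, for each wire $(u,v,d)$;
  \item all integers in $[1,qg]$ whose class lies in $Z$.
  \end{itemize}
  The numbers of the first kind are positive, and they are distinct by (ii).
  Their classes $\sigma_v-\sigma_u$ lie outside $R$ by (i), since summands have
  no outgoing wires. So the union in \eqref{eq:A} is disjoint.

  We verify \eqref{eq:ulam} for large $n$. We may assume $n>2\max O$, so that a
  representation of $n$ uses at most one element of $O$.

  \emph{The classes in $R$.}
  Let $n=qt-\sigma_v$. An element of $O$ of the second kind cannot occur in a
  representation, because its class is not in $R-R$. By (ii), an element of the
  first kind can occur only if it comes from a wire $(u,v,d)$ into $v$ and its
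  partner has class $\sigma_u$. That partner is $q(t-d)-\sigma_u$, which lies in
  $A$ exactly when $t-d\in Y_u$. By (i), representations avoiding $O$ exist only
  if $v$ is a sum gate, and then there are $r_{Y_{v'},Y_{v''}}(t)$ of them. The
  total is the count in \eqref{eq:gate}. It equals $1$ exactly when $n\in A$.

  \emph{The other classes.}
  Let $n$ have class $c\notin R$, so that $n\notin A$. We claim that
  $c-\sigma_{\kappa_i}\in Z$ for some $i$. Otherwise, for each $i$, we can write
  \[
    c\equiv\sigma_{\kappa_i}+\sigma_{u_i}
    \quad\text{or}\quad
    c\equiv\sigma_{\kappa_i}+\sigma_{u_i}-\sigma_{w_i},
  \]
  where $w_i\neq\kappa_i$ because $c\notin R$. Any two of these expressions
  involve at most six offsets, so all three give the same vector. The $i$th
  expression shows that this vector has a positive coordinate at $\kappa_i$. But
  the first expression has positive coordinates at no more than two of
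  $\kappa_1,\kappa_2,\kappa_3$. This proves the claim.

  For such an $i$, let $o$ run through the $g$ elements of $O$ of class
  $c-\sigma_{\kappa_i}$. Then $n-o=qt-\sigma_{\kappa_i}$, where $t$ runs through
  $g$ consecutive positive integers. At least two of them lie in
  $Y_{\kappa_i}$. Hence $n$ has at least two representations, as required.
\end{proof}

\section{Frequencies, density and regularity of Ulam sequences}
\label{sec:results}

\subsection{Hidden frequencies}

\begin{theorem}\label{thm:signal}
  Let $\beta$ be an irrational number with a polynomial-time cut, and let
  $\varepsilon>0$. There is an Ulam sequence with bounded gaps in which all but
  finitely many terms $a$ satisfy
  \[
    \|\beta a-\tfrac13\|<\varepsilon
    \quad\text{or}\quad
    \|\beta a-\tfrac23\|<\varepsilon .
  \]
  In particular, if $\varepsilon\leq\frac1{12}$, then $\cos(2\pi\beta a)<0$ for
  all but finitely many terms.
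\end{theorem}

\begin{proof}
  Choose $N\geq20$ with $14/N<\varepsilon$. Reading indices modulo $N$, put
  \[
    E(i,j)=\{i+j-4,\dots,i+j+8\}.
  \]
  By Lemma~\ref{lem:circuit}(3), these data and the rule $F_\beta$ already
  determine the gates, with their order, indices and summands. For an ordinary
  gate $v$ of index $i$, let
  \[
    B_v=\bigl\{\sigma\in\N:\|\tfrac iN-\sigma\beta-\tfrac13\|<\tfrac1N\bigr\}.
  \]
  This set has bounded gaps because $\beta$ is irrational. The numbers $q$ and
  $\sigma_v$ of Proposition~\ref{prop:ulam} are now determined.

  Only at this point do we choose the delays. Put $\alpha=q\beta$. Choose
  $p,m>q$ with $2/N<x(p)<3/N$ and $-\frac14<x(m)<0$. By
  Proposition~\ref{prop:rotation}, the set $P$ of \eqref{eq:PQ}, which has
  bounded gaps, is a member of a system with rule $F_\beta$. Choose $d_i\geq1$
  with $d_i\alpha\in(\frac iN,\frac{i+1}N)$ modulo $1$, and let
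  \[
    J_i=\{t\in\N: t\alpha\in(d_i\alpha,\ d_i\alpha+x(p))\bmod1\}.
  \]
  Then $J_i$ agrees with $P+d_i$ beyond $d_i$. The arcs defining the $J_i$ cover
  the circle, and the $i$th arc lies in $(\frac iN,\frac{i+4}N)$. It follows
  that $J_i+J_j\subseteq J_{i,j}$. Lemma~\ref{lem:circuit} therefore gives a
  circuit on the gates fixed above, and Proposition~\ref{prop:ulam} gives an
  Ulam sequence $A$. It has bounded gaps, since $J_1$ does.

  Let $a=qt-\sigma_v$ with $t\in Y_v$, so that $\beta a=t\alpha-\sigma_v\beta$.
  If $v$ is ordinary of index $i$, then $\|t\alpha-\frac iN\|<4/N$, and hence
  $\|\beta a-\frac13\|<5/N$. If $v$ is a sum gate with summands of indices
  $i,j$, then $\|t\alpha-\frac{i+j}N\|<12/N$. Since
  $\sigma_v=\sigma_{v'}+\sigma_{v''}$, we get $\|\beta a-\frac23\|<14/N$. Thus
  every exception lies in the finite set $O$.
\end{proof}

The choice $\beta=1/(2\pi)$ gives the sequence with $\cos a<0$ mentioned in the
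overview.

\subsection{Density and regularity}

For the next two theorems we include $P=\N$ as a member of the system. We apply
Lemma~\ref{lem:circuit} with $N=1$, $J_1=\N$, $d_1=1$ and $E(1,1)=\{1\}$, so
that every member is carried by a gate. In Proposition~\ref{prop:ulam} we take
$B_v=\N$.

\begin{theorem}
  There is an Ulam sequence with bounded gaps that has no natural density.
\end{theorem}

\begin{proof}
  By Step~1 of the proof of Lemma~\ref{lem:compute}, the set
  $X=\N\cap\bigcup_{k\geq0}[4^k,2\cdot4^k)$ is a member of an additive system.
  Its lower density is $\frac13$ and its upper density is $\frac23$. Suppose
  that the associated circuit has $s$ gates. Add $K>3s$ further duplicates of
  the gate carrying $X$, and apply Proposition~\ref{prop:ulam}. Since
  \[
    \#(A\cap[1,qT])=\sum_v\#(Y_v\cap[1,T])+O(1),
  \]
  the lower density of $A$ is at most $(K/3+s)/q$, while its upper density is at
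  least $2K/(3q)$. The second number is larger.
\end{proof}

\begin{theorem}
  No algorithm decides, given a finite seed, whether its Ulam sequence is
  regular.
\end{theorem}

\begin{proof}
  Let $M$ be a Turing machine with a one-sided tape. Take the system of
  Steps~1--3 of the proof of Lemma~\ref{lem:compute}, with $\rho=0$ and without
  the mark in cell $q$. It runs $M$ on a blank tape in $I_k$ for
  $k=12,18,24,\dots$, abandoning a run that exhausts its cells or its rows.
  Modify the rule so that, once $M$ halts, the automaton enters a permanent state
  in which it puts $t$ in no member except $\N$. Specify the markers, the grid
  and the automaton states explicitly up to time $2^{12}$, and define all
  members by the rule from then on.

  All members are computable from $M$, and the rule holds beyond a known time.
  The constructions in Lemma~\ref{lem:circuit} and Proposition~\ref{prop:ulam}
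  are explicit. So we can compute a bound beyond which \eqref{eq:ulam} holds,
  and hence a seed for $A$.

  If $M$ halts, it does so within some $I_k$, since the numbers of cells and
  rows tend to infinity. All members except $\N$ are then finite. Every gate in
  Lemma~\ref{lem:circuit} then carries a finite or cofinite set, and $A$ is
  regular. If $M$ does not halt, some gate carries $T_1$. Then $A$ meets one
  residue class modulo $q$ in an infinite set of density zero, so $A$ is not
  regular. An algorithm for regularity would therefore solve the halting
  problem.
\end{proof}

\subsection{Final remarks}

\begin{remark}
  Theorem~\ref{thm:signal} needs some computability assumption. Let $A$ be an
  Ulam sequence of positive upper density $\delta$. Fix $n_0$, and let $K$ be
  the set of $\theta\in\R/\Z$ such that $\cos(2\pi\theta a)\leq-\frac14$ for all
  terms $a\geq n_0$. Distinct characters of $\Z$ are asymptotically orthogonal
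  on $[1,n]$, so Bessel's inequality gives $\#K\leq16/\delta$. The complement of
  $K$ is a computably enumerable union of open intervals. Each point of $K$,
  being isolated, is therefore computable. For small $\varepsilon$ and large
  $n_0$, the number $\beta$ of Theorem~\ref{thm:signal} is such a point.
\end{remark}

Steinerberger's experiments also suggest that the points $\beta a$ modulo $1$
have a limiting distribution. We do not prove this for our sequences, some of
whose gates carry sets of oscillating density.

\begin{question}
  Can the sequence in Theorem~\ref{thm:signal} always be chosen so that the
  points $\beta a$ modulo $1$ have an absolutely continuous limiting
  distribution?
\end{question}

Proposition~\ref{prop:ulam} relies on sets with bounded gaps to keep the unused
classes empty. It therefore cannot produce sparse sequences.

\begin{question}
  Can the construction be modified to give an Ulam sequence of density zero?
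\end{question}

\end{document}
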